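\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\title[Cantor sets as minimisers of perturbed Coulomb energies]
{Cantor sets as the energy minimisers\\ of perturbed Coulomb energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ground states of planar anisotropic Coulomb energies can be fractal. The interaction kernel is $-\log|z|+\kappa(z)$, with $\kappa$ even and homogeneous of degree zero, and the confinement is quadratic. When the kernel has a nonnegative Fourier transform, the minimiser is known to be supported on an ellipse or on a segment. We prove that every such $\kappa$, including $\kappa=0$, is a uniform limit of real-analytic anisotropies for which every global minimiser is supported on a Cantor set. The Hausdorff dimension of this set can be placed in any given subinterval of $(0,1)$, and the phenomenon is stable under $C^2$-small changes of the anisotropy.
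\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A basic problem for a nonlocal energy is to determine the geometry, and in the first place the dimension, of the set on which its minimisers concentrate. In this paper we study it for the energies
\begin{equation}\label{en}
I^\kappa(\mu)=\iint W^\kappa(x-y)\,d\mu(x)d\mu(y)+\int|x|^2\,d\mu(x),
\qquad W^\kappa(z)=-\log|z|+\kappa(z),
\end{equation}
where $\mu$ is a probability measure on $\R^2$ and $W^\kappa(0)=+\infty$. Here $\kappa$ is an \emph{anisotropy}, by which we mean a continuous even real function on $\R^2\setminus\{0\}$, homogeneous of degree $0$. Minimisers exist and have compact support, see \cite[Section~3.1]{Stab}.

The known minimisers of \eqref{en} are two-dimensional (ellipses) or one-dimensional (walls). We prove that there is a third possibility. For an open set of smooth anisotropies, all minimisers are supported on totally disconnected sets of non-integer dimension.

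\subsection{Motivation}
For $\kappa=0$ the minimiser is the uniform measure on the unit disc \cite{ST}. The anisotropy $z_1^2/|z|^2$ describes edge dislocations, and Mora, Rondi and Scardia \cite{MRS} showed that in this case the minimiser is the semicircle law on a vertical segment. The two cases are joined by a family of ellipses \cite{Ell}. Mateu, Mora, Rondi, Scardia and Verdera \cite{Stab} then asked how robust ellipses are, and proved that the minimiser is uniform on an ellipse whenever $\kappa$ is small in $C^3$. Carrillo and Shu \cite{CS2D} replaced smallness by the condition $\widehat{W^\kappa}\ge0$ off the origin, under which the energy is convex and the minimiser is supported on a possibly degenerate ellipse. See \cite{3D,Riesz} for higher dimensions and \cite{Mora} for a survey.

Much less is known when $\widehat{W^\kappa}$ changes sign. The semicircle law is still the minimiser for certain strong anisotropies, and in general the superlevel sets of a minimiser have empty interior \cite{CS2D}. The analysis and the simulations in \cite{CS2D} point to zigzags and to families of tilted segments. One could therefore expect that ellipses always break up into walls.

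A related question is whether fractional dimensions can occur at all for kernels with a homogeneous singularity. Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} bounded the dimension of local minimisers from below, and reported that they never observed a non-integer value numerically. Carrillo and Shu \cite{CSfr} constructed a potential for which the uniform measure on a Cantor set is a steady state. That potential is built hierarchically, with a modification at each of a sequence of small scales. No such sequence is available in \eqref{en}, because a dilation changes $W^\kappa$ only by a constant.

\subsection{Main result}
Norms of anisotropies are taken on the unit circle. We call an anisotropy \emph{polynomial} if its restriction to the circle is a trigonometric polynomial. A \emph{Cantor set} is a nonempty compact totally disconnected set without isolated points.

\begin{theorem}\label{main}
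Let $\kappa_0$ be an anisotropy with $\widehat{W^{\kappa_0}}\ge0$ off the origin. Let $\ep>0$ and $0<\alpha'<\alpha<1$. Then there is a polynomial anisotropy $\kappa$ with $\|\kappa-\kappa_0\|_\infty<\ep$ such that, for every minimiser $\mu$ of $I^\kappa$, the support of $\mu$ is a Cantor set and
\[
\alpha'\le\dim_H(\supp\mu)\le\alpha .
\]
The same conclusion holds for all anisotropies in a $C^2$-neighbourhood of $\kappa$.
\end{theorem}

The theorem applies both to the Coulomb kernel and to the dislocation kernel. It shows that the stability proved in \cite{Stab} fails completely in the uniform norm, and that no general theorem can describe the minimisers in the nonconvex regime as unions of curves.

Since the energy is not convex, we cannot identify a minimiser by verifying the Euler-Lagrange conditions for a candidate. We argue instead on an arbitrary minimiser, in two stages.

The first stage is \emph{rigidity}. We fix a large generic finite set of points and add to $\kappa_0$ a narrow well in each direction that they determine. A minimiser is then close to an ellipse at large scales, and most pairs of its points are aligned with a well. Genericity forces the whole support to split into tiny clusters, placed on a homothetic copy of the finite set. That a generic configuration is determined by its unlabelled directions is an idea from discrete geometry, see Pilatte's slope-generic sets \cite{Pil}, and \cite{Mar} for the algebraic relations among slopes. We prove the quantitative version that we need.

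The second stage is \emph{renormalisation}. The wells have quadratic bottoms, so each cluster is confined by the others through an almost quadratic potential. We tune the wells so that this potential is nearly isotropic. After a dilation each cluster then solves a problem of the original type, with the same kernel, and the splitting repeats forever. To prescribe the dimension we replace some of the points by long arithmetic progressions, along which the mass is controlled by a maximum principle.

\begin{remark}[Attractive-repulsive energies]
Up to translations, the minimisers of $I^\kappa$ are those of the interaction energy with potential $W^\kappa(z)+\frac12|z|^2$. This potential is real-analytic off the origin, and all its global minimisers are fractal.
\end{remark}

\begin{remark}[The range of dimensions]
Dimension zero cannot occur for a Lipschitz anisotropy, see Proposition~\ref{frost}. We do not know whether dimensions in $(1,2)$ occur. Anisotropy is essential to our method, which gives no information on radial power laws.
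\end{remark}

\subsection{Structure of the paper}
Section~\ref{s:pre} contains preliminary facts. In Section~\ref{s:ker} we construct the kernel, state the splitting property, and deduce Theorem~\ref{main} from it. The splitting property is proved in Sections~\ref{s:rig} and~\ref{s:ren}. In Section~\ref{s:pos} we show that the dimension is always positive.

\section{Notation and preliminary results}\label{s:pre}

We write $B(x,r)$ for the closed disc, $B_r=B(0,r)$, and $B_\infty=\R^2$. We set $e=(1,0)$, $x\times y=x_1y_2-x_2y_1$, and $n(d)=(-d_2,d_1)/|d|$ for $d\ne0$. Angles between vectors are angles between the lines they span.

\subsection{The Fourier transform and the ellipse law}
Let $\sum_k a_k\cos2k\varphi+b_k\sin2k\varphi$ be the Fourier series of $\kappa_0$. By \cite[Section~3.2]{Stab}, off the origin we have $\widehat{W^{\kappa_0}}(\xi)=2\pi\Psi(\xi/|\xi|)|\xi|^{-2}$, where
\[
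\Psi=1+\sum_{k\ge1}(-1)^k2k\,(a_k\cos2k\varphi+b_k\sin2k\varphi).
\]
Taking a Fej\'er mean of $\kappa_0$ and multiplying it by a number slightly less than $1$ turns $\Psi\ge0$ into $\Psi>0$. In proving Theorem~\ref{main} we may therefore assume that \emph{$\kappa_0$ is polynomial, $\Psi>0$, and $\ep<1$}. We write $W_0=W^{\kappa_0}$. The expansion $-\log|\cos t|=\log2+\sum_{k\ge1}(-1)^k\cos(2kt)/k$ gives
\begin{equation}\label{plane}
W_0(z)=\text{const}-\int_{|u|=1}\log|z\cdot u|\,d\sigma(u),\qquad d\sigma=\frac{\Psi\,d\varphi}{2\pi}.
\end{equation}

Let $\cQ$ be the set of symmetric matrices $Q$ with $\frac12\Id\le Q\le2\Id$, and let
\[
J_Q(\mu)=\iint W_0(x-y)\,d\mu(x)d\mu(y)+\int x\cdot Qx\,d\mu(x).
\]
The following is the ellipse law of \cite{CS2D}. We recall the proof by projections, as we need the strict inequality and the uniformity in $Q$.

\begin{lemma}\label{ellipse}
For $Q\in\cQ$, the unique compactly supported minimiser $\mu_Q$ of $J_Q$ is the uniform measure on a closed ellipse $E_Q$ centred at $0$. Its semi-axes lie in $[c,2]$, where $c>0$ depends only on $\kappa_0$. The function $P_Q(x)=W_0\star\mu_Q(x)+\frac12x\cdot Qx$ equals a constant $C_Q$ on $E_Q$, and $P_Q>C_Q$ outside $E_Q$.
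\end{lemma}

\begin{proof}
Let $S$ minimise $\frac12\tr(QS)-\int\log(u\cdot Su)\,d\sigma$ among positive semi-definite matrices. Clearly $S\neq0$. At a matrix of rank one the derivative in the direction $\Id$ is $-\infty$, since $\Psi>0$. Hence $S$ is invertible and
\begin{equation}\label{stat}
\int\frac{u\otimes u}{u\cdot Su}\,d\sigma(u)=\frac Q2 .
\end{equation}
This gives $\tr(QS)=2$, so $S\le4\Id$. Taking the trace of \eqref{stat} gives $(\det S)^{-1/2}\min\Psi\le2$.

Set $E_Q=S^{1/2}B_1$. The image of $\mu_Q$ under $x\mapsto x\cdot u$ is the semicircle law of radius $r=(u\cdot Su)^{1/2}$. This law is the unique minimiser of the logarithmic energy on the line with confinement $2t^2/r^2$. Its potential plus $t^2/r^2$ is constant on $[-r,r]$ and strictly larger outside \cite{ST}. We integrate these facts against $\sigma$, using \eqref{plane} and \eqref{stat}. Uniqueness follows because a measure is determined by almost all of its projections.
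\end{proof}

Let $\lambda_Q=(\int|x|^2d\mu_Q)^{1/2}\le2$, and let $\pi_Q$ be the uniform probability measure on $E_Q'=\lambda_Q^{-1}E_Q$. Then
\begin{equation}\label{mom}
B_{c/2}\subset E'_Q\subset B_2,\qquad \int p\,d\pi_Q(p)=0,\qquad\int|p|^2\,d\pi_Q(p)=1 .
\end{equation}

\subsection{An almost isotropic matrix}
The next lemma will prevent the confinement from degenerating along the iteration. Its proof uses the quadratic equation for the chords of an ellipse, as in \cite[Lemma~2.3]{Stab}.

\begin{lemma}\label{iso}
If $\eta>0$ is small enough, then for all $Q\in\cQ$ and $p\in E_Q'$ the matrix
\[
\int_{|p'|>\eta}\frac{n(p-p')\otimes n(p-p')}{|p-p'|^2+\eta^2}\,d\pi_Q(p')
\]
has eigenvalues at least $1$, whose ratio lies in $[\frac23,\frac32]$.
\end{lemma}

\begin{proof}
Including the region $|p'|\le\eta$ changes the matrix by $O(1)$, uniformly in $\eta$. Let $u=(\cos\varphi,\sin\varphi)$ and $r(\varphi)=\max\{r:p+ru\in E_Q'\}$. Up to the factor $1/(2|E_Q'|)$, the full integral is
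\[
\int_0^{2\pi}n(u)\otimes n(u)\,\log\big(1+r(\varphi)^2/\eta^2\big)\,d\varphi .
\]
By \eqref{mom} its trace tends to infinity as $\eta\to0$, uniformly in $p$ and $Q$. The difference of its eigenvalues is
\begin{equation}\label{gap}
\frac12\bigg|\int_0^{2\pi}\exp(2i\varphi)\log\Big[\big(\eta^2+r(\varphi)^2\big)\big(\eta^2+r(\varphi+\pi)^2\big)\Big]d\varphi\bigg| .
\end{equation}
Write $E_Q'=\{x\cdot Tx\le1\}$. Then $r(\varphi)$ and $-r(\varphi+\pi)$ are the roots of $(u\cdot Tu)r^2+2(p\cdot Tu)r+p\cdot Tp-1$. So the expression in square brackets is the quotient of a positive trigonometric polynomial of degree at most $4$ by $(u\cdot Tu)^2$. Numerator and denominator are constant multiples of products of at most eight factors $|\exp(i\varphi)-z|$ with $z\in\mathbb C$. The second Fourier coefficient of $\log|\exp(i\varphi)-z|$ is bounded independently of $z$. Hence \eqref{gap} is bounded by an absolute constant.
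\end{proof}

We fix $\eta$ as in Lemma~\ref{iso}, so small that also $\pi_Q(B_{2\eta})\le\frac14$ for all $Q\in\cQ$.

\subsection{The Euler-Lagrange conditions}
Let $M\ge2$ be an integer, let $\kappa$ be an anisotropy with $\|\kappa-\kappa_0\|_\infty\le2$, and write $W=W^\kappa$. For $R\in[1,\infty]$ we consider confinements $V\in C^2(B_R)$ such that
\begin{equation}\label{V}
V(0)=0,\qquad\nabla V(0)=0,\qquad|\nabla^2V-2Q|\le1/M\ \text{ on $B_R$, for some }Q\in\cQ .
\end{equation}
For a probability measure $\mu$ on $B_R$ we set
\[
J(\mu)=\iint W(x-y)\,d\mu(x)d\mu(y)+\int V d\mu,\qquad P=W\star\mu+\tfrac12V,\qquad C_\mu=\int P\,d\mu .
\]

\begin{lemma}\label{EL}
There is $R_0\ge1$, depending only on $\kappa_0$, such that every minimiser $\mu$ of $J$ is supported in $B_{R_0}$. Moreover,
\begin{equation}\label{EL12}
P\le C_\mu\ \text{ at every point of }\supp\mu,\qquad\int P\,d\nu\ge C_\mu
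\end{equation}
for every compactly supported probability measure $\nu$ on $B_R$ with finite energy.
\end{lemma}

\begin{proof}
We have $\frac14|x|^2\le V(x)\le3|x|^2$ and $W(x-y)\ge-\log(1+|x|)-\log(1+|y|)-C$. Comparison with the uniform measure on $B_1$ bounds $J(\mu)$, $\int|x|^2d\mu$ and $C_\mu$ from above. Differentiating $J((1-t)\mu+t\nu)$ at $t=0$ gives the second inequality in \eqref{EL12}. Applied to normalised restrictions of $\mu$, it gives $P=C_\mu$ $\mu$-a.e. The first inequality follows since $P$ is lower semicontinuous. Finally, $P(x)\ge\frac18|x|^2-\log(1+|x|)-C$, which bounds the support.
\end{proof}

Given $M$ and $\kappa$, we call $\mu$ \emph{admissible} if it minimises $J$ on $B_R$ for some $R\in[R_0+6,\infty]$ and some $V$ as in \eqref{V}. Minimisers of $I^\kappa$ are admissible.

\section{Construction of the kernel}\label{s:ker}

From now on $M$ is large, and
\begin{equation}\label{par}
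w=\exp(-M),\quad h=w^\alpha,\quad N=\Big\lfloor\frac{\exp(-\sqrt M)}h\Big\rfloor,\quad\rho=Nh,\quad\theta=\frac1{\sqrt M},\quad b=\frac{M^3}N .
\end{equation}
A quantity is \emph{negligible} if it is $O(M^{-k})$ for every $k$. Thus $\rho$, $h$, $w/h$ and $b$ are negligible. Constants $c,C>0$ may depend on $\kappa_0$, $\ep$, $\alpha$, $\eta$, but not on $M$.

\subsection{A generic configuration}\label{ss:gen}
Divide $[-2,2]^2$ into $M^2$ equal squares. We shall pick a point $p_i$ in the square concentric with the $i$-th one and of half its side. The differences $d_{ij}=p_i-p_j$, $i\ne j$, then satisfy $2/M\le|d_{ij}|\le6$. We regard the pairs $\{i,j\}$ as the edges of a complete graph.

Given six vectors $u_{kl}$, $1\le k<l\le4$, let $\Delta$ be the determinant of the linear system
\begin{equation}\label{system}
u_{kl}\times(x_k-x_l)=0,\qquad1\le k<l\le4,
\end{equation}
in the unknowns $x_2,x_3,x_4\in\R^2$, with $x_1=0$. It is linear in each $u_{kl}$. It is not identically zero, because five of the directions of four generic points determine these points up to homothety, and hence determine the sixth direction.

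\begin{lemma}\label{generic}
There are integers $K,K'\geq1$ such that, for $M$ large, the points $p_i$ can be chosen with the following properties.
\begin{enumerate}
\item[(G1)] $|d_{ij}\times e|\ge M^{-K}$ for every edge, and $|d_{ij}\times d_{kl}|\ge M^{-K}$ for any two distinct edges.
\item[(G2)] If six distinct edges do not form a complete graph on four vertices, then the corresponding vectors $d_{ij}$, in any order, satisfy $|\Delta|\ge M^{-K}$.
\item[(G3)] If $x\in B(p_i,\sqrt\rho)$ and $|(x-p_i)\times e|\ge\sqrt{hw}$, then there are fewer than $K'$ indices $j\ne i$ such that
$|(d_{ij}+khe)\times(x-p_j)|\le20w$ for some integer $|k|\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the points independently and uniformly in their small squares.

Each quantity in (G1) and (G2) is the value of one of finitely many polynomials at a tuple of at most twelve of the points. None of these polynomials is zero. This is clear for (G1). For (G2), note that a graph with minimum degree at least $3$ has at least six edges, with equality only for the complete graph on four vertices. So the vertices of our graph can be ordered in such a way that each has at most two earlier neighbours. Start from a configuration with no three collinear points. By moving the vertices in this order we can realise any small perturbation of the six directions, and $\Delta$ does not vanish on an open set.

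On a fixed cube, a nonzero polynomial is smaller than $s$ in modulus on a set of measure at most $Cs^c$. There are at most $M^{24}$ tuples of each type, and their joint densities are at most $M^{24}$. Hence, for $K$ large, (G1) and (G2) hold with probability tending to $1$.

For (G3) we condition on $p_i$ and on the second coordinates of all the points, which we may assume to satisfy the first inequality in (G1). The set $\{\xi\in B_{\sqrt\rho}:|\xi_2|\ge\sqrt{hw}\}$ contains a $w$-net with at most $w^{-2}$ points. It suffices to consider $x=p_i+\xi$ with $\xi$ in the net, and $30w$ in place of $20w$. For $d=d_{ij}$ we have
\[
(d+khe)\times(d+\xi)=d_1\xi_2-d_2\xi_1+kh(d_2+\xi_2).
\]
As $j$ varies, the variables $d_1\xi_2$ are independent, and uniform on intervals of length at least $2\sqrt{hw}/M$. Each of them lies within $30w$ of a given arithmetic progression of step at least $hM^{-K}/2$ with probability at most $CM^K\sqrt{w/h}$. So (G3) fails with probability at most
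\[
o(1)+M^2w^{-2}\big(CM^{K+2}w^{(1-\alpha)/2}\big)^{K'},
\]
which tends to $0$ if $K'(1-\alpha)>4$.
\end{proof}

We fix such points. The index $i$ is an \emph{anchor} if $|p_i|>\eta$, and a \emph{chain} otherwise. An anchor has the single \emph{site} $p_i$. A chain has the $2N+1$ sites $p_i+khe$, $|k|\le N$.

\subsection{The wells}
For $d\ne0$ and $t>0$ we define an even $0$-homogeneous function and a double cone by
\[
\tau_d(z)=|d|\,\frac{d\times z}{d\cdot z},\qquad\Gamma(d,t)=\{z:d\cdot z\ne0,\ |\tau_d(z)|\le t\}.
\]
The function $\tau_d$ measures the displacement transversal to $d$, since
\begin{equation}\label{tau}
\tau_d(d+\xi)=\frac{n(d)\cdot\xi}{1+d\cdot\xi/|d|^2}.
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Let $\beta\ge0$ and $\phi+4\beta\le\ep$. We say that $g$ has a \emph{well} with axis $d$, width $t$, floor $\phi$ and stiffness $\beta$ if
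\[
g=\ep+\big(\phi+\beta\tau_d^2/t^2-\ep\big)\,\chi(\tau_d/t)\qquad\text{on }\Gamma(d,2t).
\]
In this case
\begin{equation}\label{well}
g=\phi+\beta\tau_d^2/t^2\ \text{ on }\Gamma(d,t),\qquad\phi+\beta\min\{\tau_d^2/t^2,4\}\le g\le\ep\ \text{ on }\Gamma(d,2t).
\end{equation}
The last two inequalities also hold wherever $g=\ep$. We set
\[
f_i=(p_i,|p_i|^2-1)\in\R^3,\qquad\phi_{ij}=\theta\,f_i\cdot f_j,\qquad c_{ij}=\frac{\eta^2}{|d_{ij}|^2+\eta^2}\in[c,1],
\]
and we assign wells to each edge $\{i,j\}$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
&\text{axis}&\text{width}&\text{floor}&\text{stiffness}\\ \hline
i,j\text{ anchors}&d_{ij}&w^3&\phi_{ij}&\ep c_{ij}/8\\
i\text{ chain, }j\text{ anchor}&d_{ij}+khe,\ |k|\le N&w&\phi_{ij}+\ep|k|/(2N)&b\,c_{ij}\\
i,j\text{ chains}&d_{ij}&4\rho&\phi_{ij}&0
\end{array}
\]
The floors $\phi_{ij}$ will fix the position and the size of the configuration. The term $\ep|k|/(2N)$ will keep the mass away from the ends of the chains.

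All the wells of $\{i,j\}$ lie in $\Gamma(d_{ij},8\rho)$. By (G1), the larger cones $\Gamma(d_{ij},\sqrt\rho)$ are pairwise disjoint and make an angle at least $cM^{-K}$ with $e$. In the second row, different axes make angles at least $chM^{-K}$, while the apertures are $O(Mw)$. So all the wells are disjoint. Setting $g=\ep$ outside them, we obtain a smooth anisotropy with
\begin{equation}\label{gb}
-C\theta\le g\le\ep,\qquad g\ge\phi_{ij}\ \text{ on }\Gamma(d_{ij},\sqrt\rho).
\end{equation}
The anisotropies we consider are
\begin{equation}\label{kappa}
\kappa=\kappa_0+g+\kappa_1,\qquad\|\kappa_1\|_{C^2}<1/M .
\end{equation}
We write $W=W_1+g$, where $W_1=W_0+\kappa_1$ satisfies $|\nabla^jW_1(z)|\le C|z|^{-j}$ for $j=1,2$.

\subsection{The splitting property}

\begin{proposition}\label{split}
Let $M$ be sufficiently large and let $\kappa$ be as in \eqref{kappa}. Then every admissible measure is a finite sum
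\[
\mu=\sum_q m_q\,(\Lambda_q)_\#\nu_q ,
\]
where $m_q>0$, each $\nu_q$ is admissible, each $\Lambda_q$ is a homothety of ratio $\pm r_q$, and
\begin{enumerate}
\item[(i)] there are at most $w^{-\alpha}$ terms, and $0<r_q\le w$;
\item[(ii)] the supports of different terms are at distance at least $w$;
\item[(iii)] $r_q\ge w/M^3$ for at least $N/M^4$ terms.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The anisotropies \eqref{kappa} form an open ball in $C^2$. This ball contains polynomial anisotropies, and its elements satisfy $\|\kappa-\kappa_0\|_\infty<2\ep$. As $\ep$ is arbitrary, it suffices to study a minimiser $\mu$ of $I^\kappa$ for any such $\kappa$.

We apply Proposition~\ref{split} to $\mu$, then to each $\nu_q$, and so on. After $k$ steps, $\supp\mu$ is the disjoint union of at most $w^{-\alpha k}$ nonempty compact pieces of diameter at most $2R_0w^k$. Each contains at least two pieces of the next generation. Hence $\supp\mu$ is a Cantor set of dimension at most $\alpha$.

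Let $L=\lceil N/M^4\rceil$ and $r=w/M^3$. At every step, keep exactly $L$ of the terms given by (iii). Let $\nu$ be the probability measure on $\supp\mu$ giving mass $L^{-k}$ to each kept piece of generation $k$. By (ii), these pieces are at mutual distance at least $wr^{k-1}\ge r^k$. A set of diameter $D\in[r^{k+1},r^k)$ meets at most one of them. So its $\nu$-measure is at most $L^{-k}\le(D/r)^s$, where
\[
s=\frac{\log L}{\log(1/r)}=\frac{\alpha M-O(\sqrt M)}{M+3\log M}.
\]
The mass distribution principle gives $\dim_H(\supp\mu)\ge s$, and $s\geq\alpha'$ for $M$ large.
\end{proof}

\section{Rigidity of admissible measures}\label{s:rig}

To prove Proposition~\ref{split} we take an arbitrary sequence $M\to\infty$, with anisotropies as in \eqref{kappa} and admissible measures $\mu=\mu_M$. It suffices to show that the conclusion holds along a subsequence. We may thus assume that the matrices $Q_M$ in \eqref{V} converge to some $Q\in\cQ$. All statements below are for large $M$, and all terms $o(\cdot)$ are uniform in the points and indices involved.

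\subsection{The energy estimate}

\begin{lemma}\label{energy}
The measures $\mu$ converge weakly to $\mu_Q$, and
\begin{equation}\label{genergy}
\iint g(x-y)\,d\mu(x)d\mu(y)\le\frac CM .
\end{equation}
Moreover, $\dist(x,E_Q)=o(1)$ and $g\star\mu(x)\le o(1)$ for $x\in\supp\mu$.
\end{lemma}

\begin{proof}
Let $\pi_i\le C/M^2$ be the $\pi_{Q_M}$-measure of the $i$-th square, and let $\sigma_i$ be the uniform probability measure on $\partial B(p_i,w^4)$. We test $J$ with the image of $\sum\pi_i\sigma_i$ under the dilation by $\lambda_{Q_M}$, which is supported in $B_6$.

The diagonal terms contribute $O(M\sum\pi_i^2)=O(1/M)$. The off-diagonal terms of $W_0$ form a Riemann sum with error $O(1/M)$. Indeed, on non-adjacent squares the integrand oscillates by $O(M^{-1}|x-y|^{-1})$, while equal or adjacent squares contribute $O(M^{-2}\log M)$. For $i\ne j$ we have $g(x-y)=\phi_{ij}+O(w^2)$ on $\supp\sigma_i\times\supp\sigma_j$. Since $\sum\pi_if_i=O(1/M)$ by \eqref{mom}, the contribution of $g$ is $O(1/M)$. The errors due to $\kappa_1$ and to the confinement are $O(1/M)$ as well. Therefore
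\[
J(\mu)=J_{Q_M}(\mu)+\iint g(x-y)\,d\mu(x)d\mu(y)+O(1/M)\le J_{Q_M}(\mu_{Q_M})+C/M .
\]
By Lemma~\ref{ellipse} this proves \eqref{genergy}. As $g\ge-C\theta$, it also shows that $J_Q(\mu)$ and $J(\mu)$ tend to $J_Q(\mu_Q)$. Lower semicontinuity and uniqueness give $\mu\to\mu_Q$, and then $C_\mu=J(\mu)-\frac12\int Vd\mu\to C_Q$.

Suppose that $x_M\in\supp\mu$ and $x_M\to x$ along a subsequence. By lower semicontinuity, $\liminf(W_1\star\mu+V/2)(x_M)\ge P_Q(x)$. Hence \eqref{EL12} and \eqref{gb} give
\[
0\le\limsup g\star\mu(x_M)\le C_Q-P_Q(x).
\]
By Lemma~\ref{ellipse}, $x\in E_Q$ and the upper limit is $0$.
\end{proof}

By Markov's inequality there are numbers $s_M\to0$ such that
\begin{equation}\label{link}
\mu\{y:g(x-y)>s_M\}\le s_M\qquad\text{for \emph{every} }x\in\supp\mu .
\end{equation}
We say that two distinct points $x,y\in\supp\mu$ are \emph{linked} if $g(x-y)\le s_M$. Then $x-y$ lies in a well of a unique edge $\{i,j\}$, which we call the \emph{label} of the pair. The angle between $x-y$ and $d_{ij}$ is at most $4M\rho$.

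\subsection{Frames}
Since $\mu\to\mu_Q$, we can fix $c_0\in(0,1)$ such that every strip of width $2c_0$ has $\mu$-measure at most $1/400$. A \emph{frame} is a finite set of pairwise linked points of $\supp\mu$, at mutual distances at least $c_0$, such that the lines determined by any two distinct pairs make an angle at least $c_0^2/(4R_0^2)$. Distinct pairs in a frame have distinct labels.

Frames can be extended as follows.
\begin{enumerate}
\item[(E)] If $Y\subset\supp\mu$ has at most six points, there is $z\in\supp\mu\setminus Y$, with $|z|>2\eta\lambda_Q$, such that $Y'\cup\{z\}$ is a frame for every frame $Y'\subset Y$.
\end{enumerate}
To see this, consider the lines through a point of $Y$ that are horizontal or parallel to the difference of two distinct points of $Y$. There are fewer than $100$ of them. By \eqref{link} and the choices of $c_0$ and $\eta$, there is $z\in\supp\mu$ with $|z|>2\eta\lambda_Q$, linked to all the points of $Y$, and at distance at least $c_0$ from these lines. Since $\supp\mu\subset B_{R_0}$, the condition on the angles follows.

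\begin{lemma}\label{label}
Let $Y$ be a frame with at least four points. There is an injective map $\iota$ from $Y$ to the set of indices such that each pair $y,y'\in Y$ has label $\{\iota(y),\iota(y')\}$.
\end{lemma}

\begin{proof}
Take four points of a frame, and let $u_{kl}$ be the vectors $d_{ij}$ given by their labels. After a translation, the four points give a vector of norm at least $c_0$ which solves \eqref{system} up to $O(M\rho)$. So $\Delta=O(M\rho)$. By (G2), the six labels form a complete graph on four vertices.

By (E), any three points of a frame belong to a frame with five points, in which they are the intersection of two sets of four points. Their three labels are then exactly the common edges of two complete graphs on four vertices. So they form a triangle.

Consequently, the labels of the pairs containing a given $y\in Y$ intersect pairwise. The labels of $yy_1$, $yy_2$, $yy_3$ cannot form a triangle, for otherwise $yy_3$ and $y_1y_2$ would have the same label. Hence all these labels have a unique common vertex $\iota(y)$. For any three points of $Y$ the values of $\iota$ are the three vertices of the corresponding triangle, and the lemma follows.
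\end{proof}

Note that $\iota(y)$ is determined by the labels of any two pairs containing $y$. So the maps $\iota$ of two frames agree on any three common points.

\subsection{Locating the support}

\begin{lemma}\label{locate}
There is a map $\Lambda p=z_0+\lambda p$, with $\lambda\in\R$, $|\lambda|\to\lambda_Q$ and $z_0\to0$, with the following property. Every $x\in\supp\mu$ satisfies $x=\Lambda p_i+O(M\rho)$ for a unique index $i$. If $i$ is an anchor, then $x=\Lambda p_i+o(w^3)$.
\end{lemma}

\begin{proof}
We use (E) to fix a frame $\{y_1,y_2,y_3\}$. Given $x\in\supp\mu$, three more applications of (E) give $z_1,z_2,z_3$ such that
\[
\{y_1,y_2,y_3,z_1,z_2,z_3\}\quad\text{and}\quad\{x,z_1,z_2,z_3\}
\]
are frames. Lemma~\ref{label} assigns indices to these points consistently, and the indices $\iota(y_k)$ do not depend on $x$. Write $p(y)=p_{\iota(y)}$. We define $\Lambda$ by requiring that $\Lambda p(y_1)=y_1$ and that $\lambda(p(y_2)-p(y_1))$ be the orthogonal projection of $y_2-y_1$ on the line spanned by $p(y_2)-p(y_1)$.

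\smallskip
\emph{Step 1: triangulation.} Suppose that, for each pair $y,y'$ in either frame, the angle between $y-y'$ and $p(y)-p(y')$ is at most $\delta=o(1)$. We claim that $y-\Lambda p(y)=O(\delta)$ for all the points of the two frames. This is clear for $y_1$ and $y_2$. If it holds for $y$, and $z$ is another point of the same frame, then for $d=p(z)-p(y)$ we have
\[
n(d)\cdot\big(z-\Lambda p(z)\big)=n(d)\cdot(z-y)+n(d)\cdot\big(y-\Lambda p(y)\big)=O(\delta).
\]
Two choices of $y$ give two normals whose angle is bounded from below, and so $z-\Lambda p(z)=O(\delta)$. We pass in this way from $y_1,y_2$ to the rest of the first frame, and from $z_1,z_2$ to $x$. No upper bound on $|\lambda|$ is needed here.

We can take $\delta=4M\rho$. Since $|y_1-y_2|\ge c_0$, we have $|\lambda|\ge c$. Thus $\supp\mu$ is the disjoint union of the sets $G_i=\supp\mu\cap B(\Lambda p_i,CM\rho)$. Their masses $m_i=\mu(G_i)$ satisfy $\max m_i\to0$, because $\mu_Q$ has no atoms.

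\smallskip
\emph{Step 2: the limit of $\Lambda$.} If $x\in G_i$, $y\in G_j$ and $i\ne j$, then $x-y\in\Gamma(d_{ij},\sqrt\rho)$. By \eqref{gb} and \eqref{genergy},
\[
\theta\,\Big|\sum_im_if_i\Big|^2\le\frac CM+C\theta\sum_im_i^2=o(\theta).
\]
So $\sum m_ip_i\to0$ and $\sum m_i|p_i|^2\to1$. The variance of $\mu$ is therefore $\lambda^2(1+o(1))+o(1)$, and it tends to $\lambda_Q^2$. Hence $|\lambda|\to\lambda_Q$. Comparing the barycentres gives $z_0\to0$.

\smallskip
\emph{Step 3: anchors.} The points $y_k$ and $z_k$, $k=1,2,3$, have modulus greater than $2\eta\lambda_Q$. By Step~2 their indices are anchors. Suppose that $\iota(x)$ is an anchor too. For a pair $y,y'$ in either frame, let $d=p(y)-p(y')$. Since the pair is linked, \eqref{well} gives $\tau_d(y-y')^2\le C(s_M+\theta)w^6$. Also $|d|\ge c$, because $|y-y'|\ge c_0$ and $|\lambda|\le C$. So Step~1 applies with $\delta=o(w^3)$.
\end{proof}

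We now replace $\mu$ by $(\Lambda^{-1})_\#\mu$ and $V$ by $V\circ\Lambda$, keeping the notation $P$, $C_\mu$, $G_i$, $m_i$. Since $W(\lambda z)=W(z)-\log|\lambda|$, the new measure is again a minimiser, on a disc containing $B_3$, and \eqref{EL12} still holds. On $B_3$ we have $|\nabla V|+|\nabla^2V|\le C$. Moreover $\mu\to\pi_Q$, the support lies within $o(1)$ of $E_Q'$, and the anchors carry mass at least $\frac12$.

\begin{lemma}\label{sites}
Let $\zeta=(w/h)^{1/3}$. If $i$ is a chain, then every $x\in G_i$ lies within $\zeta h$ of one of its sites.
\end{lemma}

\begin{proof}
By \eqref{link}, and since $\max m_j\to0$, there are at least $K'$ anchors $j$ such that $x$ is linked to some $y\in G_j$. For each of them $x-y\in\Gamma(d,2w)$, where $d=q-p_j$ and $q$ is a site of $i$. Hence $|d\times(x-y)|\le2w|x-y|$. As $y=p_j+o(w^3)$, we get
\[
|d\times(x-q)|=|d\times(x-p_j)|\le20w .
\]
By (G3), the second coordinate of $x-q$ is smaller than $\sqrt{hw}$ in modulus. The displayed inequality and (G1) then give $|x-q|\le CM^K\sqrt{hw}\le\zeta h$.
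\end{proof}

\section{Renormalisation}\label{s:ren}

For a site $q$, let $\mu_q$ be the restriction of $\mu$ to $B(q,\zeta h)$, and let $m_q$ be its mass. We have shown that $\mu=\sum_q\mu_q$. Note that $\zeta$ is negligible and $\log(1/\zeta)=(1-\alpha)M/3$.

\subsection{The distribution of mass on a chain}

\begin{lemma}\label{chain}
If $q$ is a site of a chain, then $m_q\le CM/N$ and $\supp\mu_q\subset B(q,Cw/\sqrt M)$.
\end{lemma}

\begin{proof}
Fix a chain $i$ with $m_i>0$. Write $q_k=p_i+khe$, $a_k=m_{q_k}$ and $a_*=\max a_k$. For $t\in\R$ set
\[
H(t)=-\frac12\sum_la_l\log\big(1+(t-l)^2\big),\qquad\Pi(t)=\sum_l\frac{a_l}{1+(t-l)^2}.
\]
We have $a_k\le\Pi(k)\le Ca_*$ and $|H''|\le\Pi$. Also $\Pi(t)\le3\Pi(t')$ if $|t-t'|\le1$.

\smallskip
\emph{Step 1: the potential near a site.} Let $|k|\le N$ and $x\in B(q_k,\zeta h)$. We split $P(x)$ into four parts.

(a) The potential generated through $W_1$ by the mass outside $G_i$, plus $V/2$, has gradient $O(M)$ on $B(p_i,2\rho)$. Over a distance $h$ it varies by $O(Mh)=o(1/N)$.

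(b) If $j\ne i$ is a chain and $y\in G_j$, then $g(x-y)=\phi_{ij}$, independently of $x$ and $k$.

(c) Let $j$ be an anchor and $y\in G_j$. The angle between $x-y$ and $q_k-p_j$ is $O(M\zeta h)$, so $x-y$ can only lie in the well with axis $q_k-p_j$. By \eqref{well}, the anchors contribute through $g$ a term of the form $\text{const}+\gamma|k|/N+X(x)$. Here $\gamma\in[\ep/4,\ep/2]$ is $\ep/2$ times the mass of the anchors, and
\begin{equation}\label{X}
X(x)\ge cb\sum_{j\text{ anchor}}\int_{G_j}\min\Big\{\frac{\tau_{q_k-p_j}(x-y)^2}{w^2},4\Big\}\,d\mu(y)\ge0 .
\end{equation}
If $|x-q_k|\le w^3$, then $X(x)\le Cbw^4\le1/N$.

(d) If $y\in\supp\mu_{q_l}$ and $l\ne k$, then $x-y=h((k-l)e+O(\zeta))$. Hence $g(x-y)=\ep$ and
\[
W(x-y)=W(he)-\frac12\log\big(1+(k-l)^2\big)+O\Big(\frac1{(k-l)^2}+\frac\zeta{|k-l|}\Big).
\]
For $l=k$ we use $W(x-y)=W(he)+\log(h/|x-y|)+O(1)$.

Since $\log N\le M$, these facts give
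\begin{equation}\label{expand}
P(x)-C_\mu=-v(k)+X(x)+\int\log\frac h{|x-y|}\,d\mu_{q_k}(y)+O\Big(\Pi(k)+\zeta Ma_*+\frac1N\Big),
\end{equation}
where
\[
v=-F-H,\qquad F(t)=\gamma|t|/N+F_0(t),
\]
and $F_0(k)$ is a constant plus the value at $q_k$ of the function in (a). We extend $F_0$ affinely between consecutive integers, and as a constant on each side of $[-N,N]$. Its Lipschitz constant is $o(1/N)$, so that of $F$ is at most $1/N$.

We average \eqref{expand} over the circle $\partial B(q_k,w^3)$ and use the second inequality in \eqref{EL12}. The mean of $\log(h/|x-y|)$ over this circle is at most $3M$. So, for every $|k|\le N$,
\begin{equation}\label{up}
v(k)\le C\big(M\Pi(k)+\zeta Ma_*+1/N\big).
\end{equation}
On the other hand, $\log(h/|x-y|)\ge cM$ for $x,y\in B(q_k,\zeta h)$. The first inequality in \eqref{EL12} gives
\begin{equation}\label{low}
X(x)+cMa_k\le v(k)+Ca_*+C/N\qquad\text{for }x\in\supp\mu_{q_k}.
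\end{equation}

\smallskip
\emph{Step 2: a maximum principle.} Consider $F+H-F(0)+m_i\log N$. Its mean over $[-N/2,N/2]$ is at most $\gamma/4+2m_i+o(1)$. For $|t|\ge N$ we have $H(t)\ge-m_i\log(3|t|)$, so the same function is at least $(\gamma-3m_i-o(1))|t|/N$. Since $m_i=o(1)$, the maximum of $v$ over $\R$ is attained at a point $t_*\in[-N,N]$.

The maximality of $t_*$ gives $H(t_*+s)-H(t_*)\ge-|s|/N$ for all $s\in\R$. The definition of $H$ gives the further lower bound $-\log(1+|s|)$. By the Poisson formula for the upper half-plane,
\[
\frac12\sum_la_l\log\frac{4+(t_*-l)^2}{1+(t_*-l)^2}
=\int_\R\frac{H(t_*)-H(t_*+s)}{\pi(1+s^2)}\,ds\le\frac{C\log N}N .
\]
Hence $\Pi(t_*)\le CM/N$. Choose an integer $k$ with $t_*\in[k,k+1]\subset[-N,N]$. On this interval $F$ is affine and $|H''|\le3\Pi(t_*)$. So \eqref{up} yields
\[
\max v\le\max\{v(k),v(k+1)\}+C\Pi(t_*)\le CM^2/N+C\zeta Ma_* .
\]
Using this in \eqref{low} at a site of maximal mass, we obtain $a_*\le CM/N$. Then \eqref{low} gives
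\begin{equation}\label{Xsmall}
X\le CM^2/N=Cb/M\qquad\text{on }G_i .
\end{equation}

\smallskip
\emph{Step 3: the size of the clusters.} Let $x\in\supp\mu_{q_k}$, and suppose that $\xi=x-q_k$ satisfies $|\xi|\ge w^2$. The anchors with $|n(q_k-p_j)\cdot\xi|<c_1|\xi|$ lie in a strip of width $O(c_1)$. If $c_1$ is a small constant, the remaining anchors carry mass at least $\frac14$. So \eqref{tau} and \eqref{X} give $X(x)\ge cb\min\{|\xi|^2/w^2,1\}$. By \eqref{Xsmall}, $|\xi|\le Cw/\sqrt M$.
\end{proof}

\subsection{The confinement felt by a cluster}
Let $q$ be a site of the index $i$, with $m_q>0$. We set $(t,\beta)=(w^3,\ep/8)$ if $i$ is an anchor, and $(t,\beta)=(w,b)$ if $i$ is a chain. By Lemmas~\ref{locate} and~\ref{chain}, in both cases
\begin{equation}\label{small}
\supp\mu_q\subset B(q,o(t)),\qquad m_q=o(\beta).
\end{equation}
Define
\[
U=W\star(\mu-\mu_q)+\tfrac12V,\qquad A=\sum_{j\text{ anchor},\,j\ne i}m_j\,c_{ij}\,n(d_{ij})\otimes n(d_{ij}).
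\]

\begin{lemma}\label{hess}
We have $c\,\Id\le A\le\Id$ and $2A/\tr A\in\cQ$. Moreover, $U\in C^2(B(q,t/2))$, and
\[
\frac{t^2}{2\beta}\,\nabla^2U-A
\]
is negligible, uniformly on $B(q,t/2)$.
\end{lemma}

\begin{proof}
The measures $\sum m_j\delta_{p_j}$ converge to $\pi_Q$, and the limit points of occupied sites lie in $E_Q'$. So every limit point of the matrices $A$ is $\eta^2$ times one of the matrices in Lemma~\ref{iso}. This proves the assertions on $A$.

Let $x\in B(q,t/2)$, let $j\ne i$ be an anchor, $y\in G_j$ and $d=q-p_j$. Then $|x-y-d|\le(\frac12+o(1))t$. So $x-y$ lies in the interior of $\Gamma(d,t)$, where $g$ is quadratic in $\tau_d$. By \eqref{tau},
\[
\nabla^2g(x-y)=\frac{2\beta c_{ij}}{t^2}\big(n(d)\otimes n(d)+O(Mt)\big),\qquad n(d)=n(d_{ij})+O(M\rho).
\]
These terms produce $A$. It remains to see that all the others are negligible compared with $\beta/t^2$.

The confinement, and the potential generated through $W_1$ by the mass outside $G_i$, contribute $O(M^2)$. If $i$ is an anchor, the chains contribute $O(w^{-2})$ through $g$, whereas $\beta/t^2=\ep w^{-6}/8$. If $i$ is a chain, then $g(x-y)$ is constant in $x$ when $y$ belongs to another chain or to another cluster of the same chain. By Lemma~\ref{chain}, the latter clusters contribute $O(M/(Nh^2))$ through $W_1$, whereas $\beta/t^2=M^3/(Nw^2)$. Since $w/h$ and $Nw^2$ are negligible, the proof is complete.
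\end{proof}

\subsection{Proof of Proposition~\ref{split}}
We may replace $\mu_q$ by any measure of the same mass on $B(q,t/2)$, leaving the rest of $\mu$ unchanged. Therefore $\mu_q/m_q$ minimises
\begin{equation}\label{sub}
\iint W(x-y)\,d\nu(x)d\nu(y)+\frac2{m_q}\int U\,d\nu
\end{equation}
among probability measures $\nu$ on $B(q,t/2)$. Comparison with small translates gives $\int\nabla U\,d\mu_q=0$. By \eqref{small} and Lemma~\ref{hess}, $\nabla U(q)=o(\beta/t)$. Since $\nabla^2U\ge c\beta t^{-2}\Id$, the function $U$ has a critical point $x_q=q+o(t)$. We set
\[
r=t\Big(\frac{m_q}{\beta\tr A}\Big)^{1/2},\qquad R=\frac t{4r},\qquad V_q(z)=\frac2{m_q}\big(U(x_q+rz)-U(x_q)\big).
\]
By \eqref{small} we have $r=o(t)$, so $R\to\infty$. By Lemma~\ref{hess}, $\nabla^2V_q-4A/\tr A$ is negligible on $B_R$. Hence $V_q$ satisfies \eqref{V} with the matrix $2A/\tr A\in\cQ$.

Let $\nu_q$ be the image of $\mu_q/m_q$ under $x\mapsto(x-x_q)/r$. It is supported in $B_R$. A dilation changes the first term of \eqref{sub} only by a constant, so $\nu_q$ minimises $J$ on $B_R$ with confinement $V_q$. Thus $\nu_q$ is admissible.

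Returning to the original coordinates, we obtain the required decomposition, with $\Lambda_q(z)=\Lambda(x_q+rz)$ and $r_q=|\lambda|r$. There are at most $M^2(2N+1)\le w^{-\alpha}$ sites, and $r_q=o(w)$. This is (i). Distinct clusters are at distance at least $ch\ge w$, which is (ii).

To prove (iii), note that the chains carry mass at least $c$, because $\pi_Q(B_{\eta/2})>0$. So some chain has mass at least $c/M^2$. At least half of it is carried by sites with $m_q\ge c/(6NM^2)$. By Lemma~\ref{chain} there are at least $cN/M^3\ge N/M^4$ such sites. For each of them
\[
r_q^2\ge c\,\frac{w^2}{NM^2b}=c\,\frac{w^2}{M^5}\ge\frac{w^2}{M^6}.
\]
This completes the proof of Proposition~\ref{split}, and hence of Theorem~\ref{main}.\qed

\section{Positivity of the dimension}\label{s:pos}

We end by showing that the dimension in Theorem~\ref{main}, which can be arbitrarily small, cannot be zero.

\begin{proposition}\label{frost}
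Let $\kappa$ be an anisotropy that is Lipschitz on the unit circle, and let $\mu$ be a minimiser of $I^\kappa$. There are $C,\delta>0$ such that $\mu(B(x,r))\le Cr^\delta$ for all $x\in\supp\mu$ and $0<r\le1$. In particular, $\dim_H(\supp\mu)\ge\delta$.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{EL} applies to any anisotropy, with constants depending on $\|\kappa\|_\infty$. By \eqref{EL12}, $P(x)$ does not exceed the mean of $P$ over $\partial B(x,r)$. The mean of $\log|\cdot-y|$ over this circle is $\log\max\{r,|x-y|\}$. Therefore
\[
\int\log^+\frac r{|x-y|}\,d\mu(y)\le C\int\min\Big\{1,\frac r{|x-y|}\Big\}\,d\mu(y)+\frac{r^2}2 .
\]
Let $\Phi(r)=\int\log(1+r/|x-y|)\,d\mu(y)$. Since $P(x)\le C_\mu$ and the support is bounded, we have $\Phi(1)\le C$ and
\[
r\Phi'(r)=\int\frac r{r+|x-y|}\,d\mu(y)\ge cr .
\]
Using $\log(1+s)\le\log^+s+\min\{1,s\}$ and $\min\{1,s\}\le2s/(1+s)$, we find $\delta>0$, independent of $x$ and $r$, such that $\delta\Phi(r)\le r\Phi'(r)$. Hence $\Phi(r)\le\Phi(1)r^\delta$. The conclusion follows from $\mu(B(x,r))\log2\le\Phi(r)$.
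\end{proof}

\end{document}
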